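\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\tS}{{\tilde S}}
\newcommand{\tA}{{\tilde A}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\sgn}{{\operatorname{sgn}}}
\newcommand{\tr}{{\operatorname{tr}}}
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Low-dimensional spin representations]{Low-dimensional spin
  representations\\ of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


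\keywords{low dimensional representations, double covers, spin modules,
  decomposition matrices}

\subjclass[2020]{Primary 20C30; Secondary 20C20, 20C25}

\begin{abstract}
For large $n$ and in every characteristic other than~2, we classify the
faithful irreducible representations of the double covers of $S_n$ and $A_n$
of dimension at most $2^{0.54n-1}$, and we determine their dimensions up to an
explicit factor. They form layers with dimensions of order $2^{n/2}n^r$,
$r=0,1,2,\ldots$, separated by gaps, and the $r$th layer is parametrised by
the spin representations of $S_r$. The method also yields an effective form of
James' asymptotic formula for the dimensions of irreducible modules of $S_n$.
\end{abstract}

\maketitle

\section{Introduction}  \label{sec:intro}

A gap result for a family of finite quasi-simple groups identifies the
irreducible representations of smallest dimension and shows that every other
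one is larger by an order of magnitude. Such results are among the main tools
for deciding which irreducible subgroups of a classical group are maximal.
Magaard and Malle \cite{MM} located the first gap for the finite orthogonal
groups, under hypotheses on the two characteristics involved, after the other
classical groups had been treated in \cite{GT99,BK00,HM01,GMST,GT04}. Behind
each such statement lies a larger problem: find \emph{all} the gaps, and
describe the representations between them. For the alternating groups this was
done asymptotically by James \cite{Ja83}. Here we solve the problem for their
double covers $\tA_n$, and for the double covers $\tS_n$ of the symmetric
groups.

Let $k$ be an algebraically closed field of characteristic $\ell\ge0$, and let
$\kappa_{\ell,m}$ be $1$ if $\ell>0$ divides $m$, and $0$ otherwise. For
$\ell\ne2$ the spin modules of $\tS_n$ are the modules of a twisted group
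algebra $\cT_n$, which is graded by the sign. We write $\Irr(\cT_n)$ for the
set of its irreducible graded modules. For $n\ge5$, the faithful irreducible
$k\tA_n$-modules are exactly the even and odd parts of the members $M$ of
$\Irr(\cT_n)$, and they have dimension $\frac12\dim M$. The set $\Irr(\cT_n)$
contains the basic spin module $B_n$, of dimension
$2^{\lfloor(n-\kappa_{\ell,n})/2\rfloor}$. For $E\in\Irr(\cT_r)$ we let
$d_n(E)$ be the dimension of an irreducible summand of the outer tensor product
of $B_{n-r}$ and $E$. It equals $\dim B_{n-r}\dim E$ or half of that,
according to a rule recalled in Section~\ref{sec:basic}.

\begin{thmA}   \label{thm:construct}
 Let $\ell\ne2$, $r\ge1$ and $n\ge5r$. For every $E\in\Irr(\cT_r)$ there is a
 module $D_n(E)\in\Irr(\cT_n)$ with
 $$\left(\binom nr-4\binom n{r-1}\right)d_n(E)\ \le\ \dim D_n(E)\ \le\
   \binom nr\,d_n(E).$$
 Distinct pairs $(r,E)$ give distinct modules, and none of them is $B_n$.
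\end{thmA}

\begin{thmA}   \label{thm:classify}
 Let $\ell\ne2$ and $n\ge250$. If $M\in\Irr(\cT_n)$ has dimension at most
 $2^{0.54n}$, then $M=B_n$, or $M=D_n(E)$ for some $E\in\Irr(\cT_r)$ with
 $1\le r<n/13$.
\end{thmA}

The two bounds in Theorem~\ref{thm:construct} differ by the factor
$1-4r/(n-r+1)$, and the lower one is attained when $r=1$ and $\ell$ divides
$n-1$. So all spin dimensions of size $2^{(1/2+o(1))n}$ are determined up to a
factor $1+o(1)$, uniformly in $\ell$, by those for smaller symmetric groups.
For fixed $r$ the $r$th layer consists of $|\Irr(\cT_r)|$ modules with
dimensions of order $2^{n/2}n^r$, and nothing lies between two consecutive
layers. The gap above the layer $r=1$ reads as follows.

\begin{thmA}   \label{thm:gap}
 Let $\ell\ne2$ and $n\ge400$. Let $\vhi$ be a faithful irreducible
 $\ell$-modular Brauer character of $\tA_n$ of degree less than
 $$2^{\lfloor(n-3-\kappa_{\ell,n-2})/2\rfloor}\,\frac{n(n-9)}2 .$$
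 Then $\vhi(1)$ is one of
 $$2^{\lfloor(n-2-\kappa_{\ell,n})/2\rfloor},\qquad
   2^{\lfloor(n-3-\kappa_{\ell,n-1})/2\rfloor}
   (n-2-\kappa_{\ell,n}-2\kappa_{\ell,n-1}).$$
 There is a faithful irreducible Brauer character whose degree is at least
 the stated bound and exceeds it by a factor of at most $(n-1)/(n-9)$.
\end{thmA}

The same method sharpens James' theorem for ordinary modules of $S_n$. Here
$D^\lambda$ is the irreducible $kS_n$-module labelled by the $\ell$-regular
partition $\lambda$.

\begin{thmA}   \label{thm:linear}
 Let $\ell$ be arbitrary, $r\ge1$ and $n\ge3r$. For every $\ell$-regular
 partition $\mu$ of $r$,
 $$\left(\binom nr-2\binom n{r-1}\right)\dim D^\mu\ \le\ \dim D^{(n-r,\mu)}\
   \le\ \binom nr\dim D^\mu .$$
\end{thmA}

The two degrees in Theorem~\ref{thm:gap} belong to the basic and the second
basic spin modules, whose dimensions were found by Wales \cite{Wa79}.
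Kleshchev and Tiep proved that the basic spin modules are the smallest
\cite{KT04}. They later showed, for $n\ge12$, that every faithful irreducible
module of less than twice the second basic dimension is basic or second basic
\cite{KT12}. This is the strongest earlier classification that we know of. For
large $n$, Theorem~\ref{thm:gap} replaces the factor~2 by the correct factor,
which has order $n$, and Theorems~\ref{thm:construct} and~\ref{thm:classify}
continue through all further layers. For ordinary modules, James \cite{Ja83}
showed that $\dim D^{(n-r,\mu)}\sim\binom nr\dim D^\mu$ for fixed $\mu$.
Effective lower bounds of a different shape were given by Kleshchev, Morotti
and Tiep \cite{KMT}.
\par
The proofs of Theorems~\ref{thm:construct} and~\ref{thm:classify} use neither
decomposition matrices nor branching rules, and so they apply to all
$\ell\ne2$ at once. We sort modules by a rank, defined in terms of disjoint
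3-cycles. It is modelled on Howe's rank for classical groups (see \cite{GH17},
and \cite{GLT} for the related notion of level), and it plays the part that
restriction to a parabolic subgroup plays in \cite{MM}. The recognition of
basic spin modules by the action of a 3-cycle goes back to
\cite{Wa79,Me91}. Proposition~\ref{prop:D} imitates James' submodule theorem
\cite{Ja78}, and ballot arguments like that of Lemma~\ref{lem:ballot} are
familiar from the standard basis of a Specht module and from \cite{Fr90}.
\par
Our theorems do not give exact dimensions when $r\ge2$, and we do not identify
the labels of the $D_n(E)$ in the parametrisation of Brundan and Kleshchev
\cite{BK02}. The constants in Theorems~\ref{thm:classify} and~\ref{thm:gap}
have not been optimised.
\medskip

Section~\ref{sec:basic} recalls graded modules and introduces the rank. In
Section~\ref{sec:small} we construct the $D_n(E)$ and show by a trace argument
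that there are no other irreducible modules of small rank. In
Section~\ref{sec:main} we bound the dimension of a module of large rank and
deduce the theorems above, together with a row removal rule for spin
decomposition numbers, see Corollary~\ref{cor:row}.

\section{Basic spin modules}   \label{sec:basic}

Except in \S\ref{subsec:linear} we assume that $\ell\ne2$. All modules are
finite-dimensional, and $[n]=\{1,\ldots,n\}$.

\subsection{Graded modules}
Consider the Clifford algebra over $\ZZ[1/\sqrt2]$ on anticommuting generators
$e_1,\ldots,e_n$ with $e_a^2=1$. The elements $t_{ab}=(e_a-e_b)/\sqrt2$,
$a\ne b$, generate a double cover $\tS_n$ of $S_n$, in which $t_{ab}$ lifts the
transposition $(a\,b)$. Let $z$ denote its central element $-1$, and put
$\cT_n=k\tS_n/(z+1)$, with $\cT_0=\cT_1=k$. (The spin modules of the other
double cover are obtained by multiplying the action of odd elements by
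$\sqrt{-1}$.) The group $\tS_n$ acts on $[n]$ through $S_n$, and in $\cT_n$
\begin{equation}   \label{eq:rel}
 t_{ab}^2=1,\qquad t_{ba}=-t_{ab},\qquad
 g\,t_{ab}\,g^{-1}=\sgn(g)\,t_{g(a)g(b)}\quad(g\in\tS_n).
\end{equation}

Graded means $\ZZ/2\ZZ$-graded. We identify two graded modules if there is a
module isomorphism between them which preserves or interchanges the even and
odd parts. We use the following standard facts, see \cite[Ch.~12]{Kl05}.
\begin{enumerate}[(G1)]
 \item Let $n\ge2$ and $M=M_0\oplus M_1\in\Irr(\cT_n)$. Then $M_0$ and $M_1$
  are irreducible $k\tA_n$-modules of equal dimension. Every irreducible
  $k\tA_n$-module on which $z$ acts as $-1$ arises in this way from a
  unique~$M$.
 \item An irreducible graded module is either irreducible as an ungraded
  module (\emph{type~M}), or the sum of two irreducible ungraded modules of
  equal dimension (\emph{type~Q}). The outer tensor product of irreducible
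  graded modules $U,V$ of two graded algebras is irreducible, unless both have
  type~Q, in which case it is the sum of two copies of an irreducible graded
  module. Call this irreducible module $U\circledast V$ in either case. Then
  $(U,V)\mapsto U\circledast V$ is a bijection onto the irreducible graded
  modules of the graded tensor product.
 \item The Clifford algebra of a quadratic space of rank $d$ has a unique
  irreducible graded module. It has dimension $2^{\lceil d/2\rceil}$, and has
  type~Q exactly when $d$ is odd.
\end{enumerate}

\subsection{The rank of a module}
A \emph{triple} is a 3-element subset $T=\{a,b,c\}$ of $[n]$. By
\eqref{eq:rel} the element $\sigma=t_{ab}t_{bc}$ has order~3. The elements
$\sigma^{\pm1}$ are the lifts of order~3 of the two 3-cycles on $T$, so
$$N_T:=1+\sigma+\sigma^2\in\cT_n$$
depends only on $T$. It is even, and $gN_Tg^{-1}=N_{g(T)}$ for $g\in\tS_n$.
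Moreover
\begin{equation}   \label{eq:linear}
 t_{ab}N_T=t_{ab}+t_{bc}+t_{ca}.
\end{equation}

\begin{lem}   \label{lem:basic}
 Let $m\ge1$. The quotient $C_m$ of $\cT_m$ by the ideal generated by all $N_T$
 is the Clifford algebra of a quadratic space of dimension $m-1$ and rank
 $m-1-\kappa_{\ell,m}$, spanned by the images of the $t_{ab}$.
\end{lem}

\begin{proof}
By \eqref{eq:linear}, in $C_m$ the elements $u_a=t_{am}$, $a<m$, satisfy
$t_{ab}=u_a-u_b$. So they generate $C_m$, and $u_a^2=1$, $u_au_b+u_bu_a=1$ for
$a\ne b$. Thus $C_m$ is a quotient of the Clifford algebra of the root space of
type $A_{m-1}$ over $k$, which has the stated dimension and rank. Conversely,
$t_{ab}\mapsto(e_a-e_b)/\sqrt2$ maps $\cT_m$ onto that Clifford algebra, and it
kills each $N_T$ by \eqref{eq:linear}.
\end{proof}

The irreducible graded module of $C_m$ is the \emph{basic spin module} $B_m$.
By (G3),
$$\dim B_m=2^{\lfloor(m-\kappa_{\ell,m})/2\rfloor}\ge2^{(m-2)/2}.$$
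For $E\in\Irr(\cT_r)$ and $n>r$ we write $\hat E=B_{n-r}\circledast E$, so
that $d_n(E)=\dim\hat E$.

A \emph{$j$-system} is a set $\bT=\{T_1,\ldots,T_j\}$ of $j$ pairwise disjoint
triples. The lifts of order~3 of the 3-cycles on the $T_i$ generate an
elementary abelian group $A_\bT$ of order $3^j$, and
$$N_\bT:=N_{T_1}\cdots N_{T_j}=\sum_{g\in A_\bT}g.$$
This element commutes with every $g\in\tS_n$ that permutes the $T_i$. The
\emph{rank} of a non-zero $\cT_n$-module $M$ is the largest $j$ for which
there is a $j$-system $\bT$ with $N_\bT M\ne0$. As all $j$-systems are
conjugate, the choice of $\bT$ is immaterial. The rank does not increase on
passing to a subquotient, and $B_n$ is the only member of $\Irr(\cT_n)$ of
rank~0.

\section{Irreducible modules of small rank}   \label{sec:small}

\subsection{Induced modules}
Let $0\le r<n$, and let $H$ be the stabiliser in $\tS_n$ of an $r$-subset
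$I_0$ of $[n]$. Its span $\cH$ in $\cT_n$ is the graded tensor product
$\cT_{n-r}\otimes\cT_r$. Call a graded $\cH$-module $F$ \emph{admissible} if
$N_TF=0$ for all triples $T$ disjoint from $I_0$. By Lemma~\ref{lem:basic} and
(G2), the irreducible admissible modules are the $\hat E$ with
$E\in\Irr(\cT_r)$. For admissible $F\ne0$ put
$$X=X(F):=\cT_n\otimes_\cH F=\bigoplus_{I\subseteq[n],\ |I|=r}X_I ,$$
where $X_{I_0}=F$ and $gX_I=X_{g(I)}$ for $g\in\tS_n$. We write $x_I$ for the
components of $x\in X$. Then
\begin{equation}   \label{eq:kill}
 N_TX_I=0\qquad\text{whenever }T\cap I=\emptyset .
\end{equation}
An $r$-set cannot meet $r+1$ disjoint triples, so $X$ has rank at most $r$.
Define graded submodules
$$X^+:=\sum_\bT N_\bT X,\qquad X^-:=\{x\in X\mid N_\bT x=0\text{ for all }\bT\},$$
where $\bT$ runs over the $r$-systems.

\begin{lem}   \label{lem:elim}
 Let $I$ be an $r$-set, let $\bT$ be a $j$-system each of whose triples
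 contains exactly one point of $I$, and let $\Omega$ be the $A_\bT$-orbit
 of~$I$.
 \begin{enumerate}
  \item[\rm(a)] If $v\in X_I$, then $N_\bT v$ has component $v$ at $I$, and
   has no component outside~$\Omega$.
  \item[\rm(b)] If $x\in X$ satisfies $N_\bT x=0$, and $x_{I'}=0$ for all
   $I'\in\Omega\setminus\{I\}$, then $x_I=0$.
 \end{enumerate}
\end{lem}

\begin{proof}
We have $(N_\bT x)_{I'}=\sum_{g\in A_\bT}g\,x_{g^{-1}(I')}$, and the stabiliser
of $I$ in $A_\bT$ is trivial.
\end{proof}

\begin{lem}   \label{lem:ballot}
 Let $r\ge1$ and $n\ge3r$. Then both $X^-$ and $X/X^+$ have dimension at most
 $2\binom n{r-1}\dim F$.
\end{lem}

\begin{proof}
Call $I=\{c_1<\ldots<c_r\}$ \emph{good} if $c_i\ge3i$ for all $i$. The number
of good $r$-subsets of $[n]$ is $\binom nr-2\binom n{r-1}$ for $n\ge3r-1$.
Indeed, both numbers equal~1 for $r=0$, both vanish for $n=3r-1$, and both
satisfy Pascal's recursion for $n\ge3r$.

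If $I$ is good, there are at least $2i$ points below $c_i$ that lie outside
$I$. So we can choose an $r$-system $\bT$ with $T_i=\{a_i,b_i,c_i\}$, where
$a_i,b_i\notin I$ and $a_i,b_i<c_i$. Every other set in the $A_\bT$-orbit of
$I$ then has a smaller sum of elements than $I$. By Lemma~\ref{lem:elim}(a) and
induction on this sum, $X$ is spanned by $X^+$ and the $X_I$ with $I$ not good.
By Lemma~\ref{lem:elim}(b) and the same induction, an element $x\in X^-$
vanishes if $x_I=0$ for all $I$ that are not good.
\end{proof}

Now let $r\ge1$ and $n>3r$. Fix an $r$-system $\bT$ with
$T_i=\{a_i,b_i,c_i\}$ and $I_0=\{c_1,\ldots,c_r\}$, and put $Y=N_\bT X$. By
\eqref{eq:kill}, $N_\bT$ kills $X_I$ unless $I$ contains exactly one point of
each $T_i$. The sets of this kind form the $A_\bT$-orbit of $I_0$. With
Lemma~\ref{lem:elim}(a) this shows that
$$\iota:F\longrightarrow Y,\qquad v\mapsto N_\bT v,$$
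is an isomorphism of graded vector spaces. The next lemma recovers the action
of $\cH$ on $F$ from the action of $\cT_n$ on $Y$.

\begin{lem}   \label{lem:ops}
 For every $h\in\cH$ there is an element $h^*\in\cT_n$ such that
 $h^*N_\bT\in N_\bT\cT_n$, and $h^*\iota(v)=\iota(hv)$ for all admissible $F$
 and all $v\in F$.
\end{lem}

\begin{proof}
The elements $h$ for which such an $h^*$ exists form a subalgebra $R$ of $\cH$.
It contains the ideal $K$ generated by the $N_T$ with $T\cap I_0=\emptyset$
(take $h^*=0$). It also contains every $h\in H$ that permutes the $T_i$ (take
$h^*=h$).

Choose a point $o$ outside all the $T_i$. Fix $i$, and write $T,a,b,c$ for
$T_i,a_i,b_i,c_i$. We claim that $h=t_{ao}+t_{bo}$ lies in $R$, with
$h^*=N_Tt_{ao}$. As $t_{ao}$ commutes with $N_{T_j}$ for $j\ne i$, we have
$$h^*N_\bT=N_\bT\,t_{ao}N_T\in N_\bT\cT_n .$$
Let $\sigma\in A_\bT$ lift the 3-cycle $c\mapsto b\mapsto a\mapsto c$. For
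$v\in F$ we get
$$h^*\iota(v)=N_\bT\,t_{ao}(v+\sigma v+\sigma^2v).$$
The vector $t_{ao}\sigma^2v$ lies in $X_I$ with
$I=(I_0\setminus\{c\})\cup\{o\}$, so it is killed by $N_T$. Further,
$N_\bT t_{ao}\sigma=N_\bT\sigma^{-1}t_{ao}\sigma=N_\bT t_{bo}$ by
\eqref{eq:rel}. Hence $h^*\iota(v)=\iota(t_{ao}v+t_{bo}v)$, which proves the
claim.

Now $t_{ab}\in R$, and $t_{ab}\equiv t_{ao}-t_{bo}$ modulo $K$ by
\eqref{eq:linear}. As $\ell\ne2$, it follows that $t_{ao},t_{bo}\in R$. Also
$t_{xo}\in R$ for every point $x\ne o$ outside the $T_i$. Thus $R$ contains the
factor $\cT_{n-r}$ of $\cH$. Finally, for $i\ne j$ the element
$t_{a_ia_j}t_{b_ib_j}t_{c_ic_j}$ of $H$ permutes the triples, so
$t_{c_ic_j}\in R$. Therefore $R=\cH$.
\end{proof}

\begin{prop}   \label{prop:D}
 Let $r\ge1$, $n\ge5r$, $E\in\Irr(\cT_r)$ and $X=X(\hat E)$. Then
 $$D_n(E):=X^+/(X^+\cap X^-)$$
 is an irreducible graded module of rank $r$, and it determines $E$. All other
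 composition factors of $X$ have rank less than $r$. Moreover
 $$\left(\binom nr-4\binom n{r-1}\right)d_n(E)\le\dim D_n(E)\le
   \binom nr d_n(E).$$
\end{prop}

\begin{proof}
The inequalities follow from Lemma~\ref{lem:ballot}. The left-hand side is
positive since $n-r+1>4r$, so $X^+\not\subseteq X^-$.

Let $U$ be a graded submodule of $X$. By Lemma~\ref{lem:ops}, $\iota^{-1}$
carries both $N_\bT U$ and $U\cap Y$ to graded $\cH$-submodules of $\hat E$. So
each of these two spaces is $0$ or $Y$. Since $Y$ generates $X^+$, we conclude
that $U\subseteq X^-$ or $U\supseteq X^+$. In particular, every proper graded
submodule of $X^+$ lies in $X^-$, and so $D_n(E)$ is irreducible.

Taking $U=X^+$ gives $N_\bT X^+=Y$. Taking $U=X^-$ gives $X^-\cap Y=0$, as
otherwise $X^+\subseteq X^-$. Hence $\iota$ induces an isomorphism
$\hat E\to N_\bT D_n(E)$ under which $h$ corresponds to $h^*$. So $D_n(E)$ has
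rank $r$, and it determines $\hat E$, and thus $E$. Finally, $X/X^+$ and
$X^+\cap X^-$ are killed by $N_\bT$.
\end{proof}

This proves Theorem~\ref{thm:construct}.

\begin{rem}   \label{rem:type}
The grading played no role in these arguments. If $\hat E$ is irreducible as an
ungraded module, then so is $D_n(E)$. If $\hat E$ is a sum of two ungraded
modules, then so are $X^+$, $X^-$ and $D_n(E)$. Thus $D_n(E)$ has the same type
as $\hat E$, and by (G2) our results also give the dimensions for $\tS_n$.
\end{rem}

\subsection{Completeness}
We next show that the $D_n(E)$ account for all irreducible modules of small
rank. We first prove this for the composition factors of a suitable
restriction, and then show that the restriction loses no information. For
$n'\le n$ we regard $\tS_{n'}$ as the subgroup of $\tS_n$ fixing all points
outside $[n']$.

\begin{lem}   \label{lem:restrict}
 Let $M\in\Irr(\cT_n)$ have rank $j\ge1$, where $n>13j$, and put
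 $n'=n-4j-1$. Then every composition factor of the restriction of $M$ to
 $\cT_{n'}$ either has rank less than $j$, or equals $D_{n'}(E)$ for some
 $E\in\Irr(\cT_j)$.
\end{lem}

\begin{proof}
Let $\bT$ be a $j$-system and $I_0$ the union of its triples, so that
$|I_0|=3j$. The subspace $\sum_{T\cap I_0=\emptyset}N_TM$ is stable under the
stabiliser of $I_0$. It is killed by $N_\bT$, whereas $M$ is not. So the
quotient $F$ of $M$ by this subspace is a non-zero admissible module, for
$r=3j$. By Frobenius reciprocity we may regard $M$ as a graded submodule of
$X=X(F)$.

Let $O=[n]\setminus[n']$, so that $|O|=4j+1$. We claim that the projection
$$M\longrightarrow X':=\bigoplus_{|I\setminus O|\le j}X_I$$
is injective. Otherwise take $x\ne0$ in the kernel, and a set $I$ with
$x_I\ne0$ for which $|I\setminus O|$ is minimal. Then $|I\setminus O|\ge j+1$,
so $|I\cap O|\le2j-1$ and $|O\setminus I|\ge2j+2$. Hence there is a
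$(j+1)$-system $\bT'$ each of whose triples consists of one point of
$I\setminus O$ and two points of $O\setminus I$. As $M$ has rank $j$, we have
$N_{\bT'}x=0$. Every set $I'\ne I$ in the $A_{\bT'}$-orbit of $I$ satisfies
$|I'\setminus O|<|I\setminus O|$, and so $x_{I'}=0$. Lemma~\ref{lem:elim}(b)
gives $x_I=0$, a contradiction.

The projection is a homomorphism of graded $\cT_{n'}$-modules. Grouping the
summands of $X'$ according to $I\cap O$ exhibits $X'$ as a direct sum of
$\cT_{n'}$-modules of the form $X(F')$, with $F'$ admissible for the stabiliser
of a set of size at most $j$. Since induction is exact and $n'\ge9j$, the lemma
follows from Proposition~\ref{prop:D}.
\end{proof}

\begin{lem}   \label{lem:trace}
 Let $j\ge1$ and $9j\le n'\le n$, and fix a $j$-system $\bT$ in $[n']$. For a
 $\cT_n$-module $M$ define
 $$\psi_M:\tA_n\longrightarrow k,\qquad g\mapsto\tr(gN_\bT,M).$$
 As $M$ runs over the members of $\Irr(\cT_n)$ of rank $j$, the restrictions of
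 the $\psi_M$ to $\tA_{n'}$ are linearly independent over $k$.
\end{lem}

\begin{proof}
We first show that the $\psi_M$ are independent on $\tA_n$. Let $M$ have rank
$j$. If $a,b$ lie in a common triple of $\bT$, then $t_{ab}$ commutes with
$N_\bT$ and interchanges $M_0$ and $M_1$. So $N_\bT M_0\ne0$. By the density
theorem, the ideal generated by $N_\bT$ in the even part of $\cT_n$ contains an
element that acts on $M_0$ as an idempotent of rank~1, and as zero on all
irreducible modules not isomorphic to $M_0$. By (G1) this element has trace $1$
or $2$ on $M$, and trace $0$ on every other member of $\Irr(\cT_n)$. As
$\tr(uN_\bT u',M)=\tr(u'uN_\bT,M)$ and $\ell\ne2$, independence on $\tA_n$
follows.

Now let $\psi$ be a linear combination of the $\psi_M$ that vanishes on
$\tA_{n'}$. We show that $\psi(g)=0$ for all $g\in\tA_n$, by induction on the
number of points moved by $g$. Let $Z$ be the union of the triples in $\bT$.
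Note that $\psi(zg)=-\psi(g)$, and that $\psi$ is invariant under conjugation
by the elements of $\tS_n$ that fix $Z$ pointwise.

Suppose that $g$ has a 2-cycle $(c\,d)$ disjoint from $Z$. As $g$ is even,
\eqref{eq:rel} gives $t_{cd}\,g\,t_{cd}^{-1}=zg$. Hence $\psi(g)=0$.

Suppose next that there are three distinct points $c_1$, $c_2=g(c_1)$,
$c_3=g(c_2)$ outside $Z$. Let $\sigma$ be the lift of order~3 of
$(c_1\,c_2\,c_3)$, and put $h=g\sigma^{-1}$. Then $h$ is even, it fixes $c_2$
and $c_3$, and it moves fewer points than $g$. The element $t_{c_2c_3}$
commutes with $h$ and inverts $\sigma$, so $\psi(h\sigma^2)=\psi(h\sigma)=
\psi(g)$. All the modules $M$ are killed by $N_{\{c_1,c_2,c_3\}}N_\bT$, and
therefore
$$0=\psi(h)+\psi(h\sigma)+\psi(h\sigma^2)=\psi(h)+2\psi(g).$$
By induction $\psi(h)=0$, so $\psi(g)=0$.

In the remaining case every point moved by $g$ lies in
$Z\cup g(Z)\cup g^2(Z)$. This set has at most $9j\le n'$ elements. So $g$ is
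conjugate into $\tA_{n'}$ by an element fixing $Z$ pointwise, and again
$\psi(g)=0$.
\end{proof}

\begin{thm}   \label{thm:rank}
 Let $j\ge1$ and $n>13j$. Then $E\mapsto D_n(E)$ is a bijection from
 $\Irr(\cT_j)$ onto the set of members of $\Irr(\cT_n)$ of rank $j$.
\end{thm}

\begin{proof}
Put $n'=n-4j-1\ge9j$, and let $M\in\Irr(\cT_n)$ have rank $j$. The restriction
of $\psi_M$ to $\tA_{n'}$ is the sum of the corresponding functions for the
composition factors of $M$ as a $\cT_{n'}$-module. Factors of rank less than
$j$ contribute zero. By Lemma~\ref{lem:restrict} the restriction therefore lies
in the span of the functions $\psi_{D_{n'}(E)}$ with $E\in\Irr(\cT_j)$. By
Lemma~\ref{lem:trace} there are thus at most $|\Irr(\cT_j)|$ such modules $M$.
Proposition~\ref{prop:D} provides that many.
\end{proof}

\section{The main result}   \label{sec:main}

\subsection{The double covers}
It remains to show that modules of large rank have large dimension.

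\begin{prop}   \label{prop:large}
 Let $n\ge250$, and let $M$ be a graded $\cT_n$-module of rank $j\ge n/13$.
 Then $\dim M>2^{0.54n}$.
\end{prop}

\begin{proof}
Let $\bT$ be a $j$-system with triples $T_i=\{a_i,b_i,c_i\}$. The non-zero
graded space $N_\bT M$ is stable under the $j$ anticommuting elements
$t_{a_ib_i}$, and under the copy of $\cT_{n-3j}$ on the points outside the
$T_i$. The latter acts through $C_{n-3j}$, because $M$ has rank $j$. By
Lemma~\ref{lem:basic}, $N_\bT M$ is thus a graded module for the Clifford
algebra of a quadratic space of rank at least $j+(n-3j-2)$. So by (G3)
$$\dim N_\bT M\ge2^{n/2-j-1}.$$
If $\dim M\ge3^j\dim N_\bT M$, then
$$\log_2\dim M\ge\frac n2-1+\frac n{13}\log_2\frac32>0.5449n-1>0.54n,$$
and we are done. This applies when $\ell=3$, since then $\dim N_\bT M$ is the
number of free summands of $M$ as a module for the 3-group $A_\bT$.

So let $\ell\ne3$. Put $m=\lfloor n/3\rfloor$, fix an $m$-system, and let $A$
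be the associated elementary abelian group, a product of $m$ factors of
order~3. Decompose $M=\bigoplus_\chi M_\chi$ into eigenspaces for $A$. Call the
number of factors on which $\chi$ is trivial the \emph{weight} of $\chi$. The
largest weight that occurs in $M$ is $j$. So if $\bT$ consists of $j$ of our
$m$ triples, then $N_\bT M$ is the sum of those $M_\chi$ for which $\chi$ is
trivial on precisely the corresponding factors. Hence
$\dim M\ge\binom mj\dim N_\bT M$. If $j\le m/3$, then
$\binom mj\ge(m/j)^j\ge3^j$, and we are done as before.

Finally assume that $j>m/3$. We claim that if a weight $w\ge2$ occurs in $M$,
then so does $w-1$ or $w-2$. Let $M_\chi\ne0$, with $\chi$ of weight $w$ and
trivial on the factors belonging to the triples $T$ and $T'$. The sum of the
$M_{\chi'}$ with $\chi'$ equal to $\chi$ on the other $m-2$ factors is a
non-zero module for the group $\tA_6$ on $T\cup T'$. The lifts of order~3 of
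3-cycles cannot all act trivially on it, since those in $\tA_4\cong\SL_2(3)$
already generate a group containing $z$. These lifts are conjugate, so the
factor belonging to $T$ acts non-trivially. This proves the claim.

Put $u=\lfloor m/3\rfloor$. As $j\ge u+1$, some weight $w\in\{u,u+1\}$ occurs.
There are $p_w=\binom mw2^{m-w}$ characters of weight $w$, and the normaliser
of $A$ in $\tS_n$ permutes them transitively. Each of their eigenspaces is
graded and stable under $w$ anticommuting elements $t_{ab}$, one for each
trivial factor. So it has dimension at least $2^{w/2}$. Now $p_u$ is the largest
of the $m+1$ numbers $p_0,\ldots,p_m$, whose sum is $3^m$, and
$p_{u+1}/p_u=(m-u)/(2u+2)\ge\frac12$. Therefore
$$\dim M\ge\frac{3^m\,2^{u/2}}{2m+2}.$$
Using $m\ge(n-2)/3$, $u\ge(m-2)/3$ and $2m+2\le n$, we obtain
$$\log_2\dim M\ge0.58n-2-\log_2n,$$
and this exceeds $0.54n$ for $n\ge250$.
\end{proof}

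Theorem~\ref{thm:classify} follows from Proposition~\ref{prop:large} and
Theorem~\ref{thm:rank}. The gaps between the layers can now be made explicit.

\begin{cor}   \label{cor:gaps}
 Let $n\ge250$ and $1\le s<n/13$. Suppose that $M\in\Irr(\cT_n)$ satisfies
 $$\dim M<\min\Big\{2^{0.54n},\ \frac13\binom ns2^{(n-s)/2}\Big\}.$$
 Then $M=B_n$, or $M=D_n(E)$ with $E\in\Irr(\cT_r)$ and $1\le r<s$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:classify} we may assume that $M=D_n(E)$ with $r<n/13$. Then
$4\binom n{r-1}<\frac13\binom nr$ and $d_n(E)\ge\dim B_{n-r}\ge2^{(n-r-2)/2}$.
So Theorem~\ref{thm:construct} gives
$\dim M\ge\frac13\binom nr2^{(n-r)/2}$, and this bound increases with $r$ in
the range $r<n/13$.
\end{proof}

We also obtain information on decomposition numbers. For a strict partition
$\lambda$, let $\langle\lambda\rangle$ denote the corresponding irreducible
graded module in characteristic~0. We write $[\langle\lambda\rangle:D]$ for the
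multiplicity of $D$ in its reduction modulo~$\ell$. In the next statement
$d_n(\langle\mu\rangle)$ is formed in characteristic~0.

\begin{cor}   \label{cor:row}
 Let $\ell>2$, $r\ge1$ and $n\ge5r$, and let $\mu$ be a strict partition of
 $r$. Then all composition factors of the reduction of
 $\langle n-r,\mu\rangle$ have rank at most $r$, and for $E\in\Irr(\cT_r)$
 $$[\langle n-r,\mu\rangle:D_n(E)]
   =\frac{d_n(\langle\mu\rangle)/\dim\langle\mu\rangle}{d_n(E)/\dim E}\
    [\langle\mu\rangle:E].$$
 The fraction is a power of~$2$. So, up to powers of~$2$, the spin
 decomposition matrix of $S_r$ is a submatrix of that of $S_n$.
\end{cor}

\begin{proof}
Work first in characteristic~0, and let $F$ be the admissible module
$B_{n-r}\circledast\langle\mu\rangle$. By the Pieri rule for spin characters
(see \cite[Thm.~8.1]{St89} and \cite[III.8]{Ma95}), the constituents of $X(F)$
are the $\langle\lambda\rangle$ with $\lambda$ strict and $\lambda/\mu$ a
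horizontal strip. Among these $\lambda$ is $(n-r,\mu)$, and all others have
$\lambda_1>n-r$. By the same rule, $\langle\lambda\rangle$ occurs in the module
induced from $B_{\lambda_1}\circledast\langle\lambda_2,\lambda_3,\ldots\rangle$,
so it has rank at most $n-\lambda_1$. Proposition~\ref{prop:D} now shows that
$D_n(\langle\mu\rangle)=\langle n-r,\mu\rangle$, and that this constituent of
$X(F)$ has multiplicity one.

Reduction modulo $\ell$ does not increase the rank, and it turns $F$ into an
admissible module $\bar F$. Hence, again by Proposition~\ref{prop:D},
$$[\langle n-r,\mu\rangle:D_n(E)]=[X(\bar F):D_n(E)]=[\bar F:\hat E].$$
As a $\cT_r$-module, $F$ is a sum of $d_n(\langle\mu\rangle)/\dim\langle\mu
\rangle$ copies of $\langle\mu\rangle$, and $\hat E$ is a sum of
$d_n(E)/\dim E$ copies of $E$. Both numbers are powers of~2. Counting the
composition factors $E$ of $\bar F$ in two ways gives the formula.
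\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By (G1), $\vhi$ is afforded by the even or odd part of some $M\in\Irr(\cT_n)$,
and $\dim M=2\vhi(1)<2^{(n-3)/2}n^2$. For $n\ge400$ this is less than both
$2^{0.54n}$ and $\frac13\binom n32^{(n-3)/2}$. So $M$ has rank at most~2, by
Corollary~\ref{cor:gaps} with $s=3$.

By Theorem~\ref{thm:rank} there is exactly one irreducible graded module of
each of the ranks $0$, $1$ and~$2$. For rank~2 the module $\hat E$ belongs to
the Clifford algebra $C_{n-2}\otimes\cT_2$, whose quadratic space has rank
$n-2-\kappa_{\ell,n-2}$. So $d_n(E)=2a$ with
$a=2^{\lfloor(n-3-\kappa_{\ell,n-2})/2\rfloor}$, and
Theorem~\ref{thm:construct} gives
$$a\,\frac{n(n-9)}2\le\frac12\dim D_n(E)\le a\,\frac{n(n-1)}2 .$$
This excludes rank~2 for $M$, and it proves the last assertion of the theorem.

Rank~0 gives the first listed degree. The second basic spin modules are by
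definition the non-basic composition factors of the reduction of
$\langle n-1,1\rangle$. By Corollary~\ref{cor:row} (or its proof, if $\ell=0$)
they have rank~1. Their dimension for $\tA_n$ is the second listed degree, see
\cite{Wa79,KT12}.
\end{proof}

\subsection{The symmetric groups}   \label{subsec:linear}
Here $\ell$ is arbitrary and modules are ungraded. We indicate the changes
needed in Section~\ref{sec:small}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Replace triples by pairs and put $N_{\{a,b\}}=1-(a\,b)$. Define systems, the
elements $N_\bT$ and the rank accordingly. Let
$$X=\Ind_{S_{n-r}\times S_r}^{S_n}(k\otimes D^\mu)=\bigoplus_IX_I,$$
and define $X^\pm$ as before. Then \eqref{eq:kill} and Lemma~\ref{lem:elim}
remain true. In the proof of Lemma~\ref{lem:ballot} call $I$ good if
$c_i\ge2i$ for all $i$. There are $\binom nr-\binom n{r-1}$ good sets, so $X^-$
and $X/X^+$ have dimension at most $\binom n{r-1}\dim D^\mu$.

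Fix an $r$-system $\bT$ of pairs $\{a_i,c_i\}$ with $I_0=\{c_1,\ldots,c_r\}$.
The copy of $S_r$ that permutes the $a_i$ and the $c_i$ simultaneously commutes
with $N_\bT$, and $\iota:D^\mu\to N_\bT X$ is an isomorphism of modules for it.
This takes the place of Lemma~\ref{lem:ops}. As $n\ge3r$, we have
$\binom nr>2\binom n{r-1}$. The proof of Proposition~\ref{prop:D} now shows
that $D(\mu):=X^+/(X^+\cap X^-)$ is irreducible of rank $r$, that it determines
$\mu$, and that its dimension lies between the two stated bounds.

It remains to identify $D(\mu)$. It is a composition factor of the permutation
module $M^{(n-r,\mu)}$. So by \cite[Thm.~12.1]{Ja78} it equals $D^\lambda$ for
some $\lambda\trianglerighteq(n-r,\mu)$. Now $D^\lambda$ is a composition
factor of $M^\lambda$, which has rank at most $n-\lambda_1$. Hence
$\lambda=(n-r,\pi(\mu))$, where $\pi(\mu)\trianglerighteq\mu$. The map $\pi$ is
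injective, so it is a permutation of the finite set of $\ell$-regular
partitions of $r$. As $\pi(\mu)\trianglerighteq\mu$ for all $\mu$, it is the
identity.
\end{proof}

\end{document}
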